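# A short proof of the structure theorem for cubic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela and Szegedy proved that every cubic coupling is relatively independent over a factor given by the Haar measures on the cubes of a compact nilspace. We give a short proof of the full theorem. The main step upgrades an $L^1$ approximation by polynomials in dual functions to a uniform approximation. The proof uses no spaces of couplings and no limits of couplings. From nilspace theory it uses only the facts needed to define Haar measure.

## 1. Introduction

### 1.1. The theorem

Let $Q_n=\{0,1\}^n$, ordered coordinatewise, with least element $\mathbf 0$ and greatest element $\mathbf 1$. Put $K_n=Q_n\setminus\{\mathbf 0\}$. The *height* $|v|$ of a vertex is its number of nonzero coordinates. A *downset* is a downward closed set of vertices. A *face* is obtained by fixing some coordinates, and a *facet* by fixing one. A *morphism* $Q_m\to Q_n$ is a map each of whose coordinates has the form $0$, $1$, $v_i$ or $1-v_i$.

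Let $(\Omega,\lambda)$ be a Borel probability space. For $n\ge0$ let $\mu_n$ be a probability measure on $\Omega^{Q_n}$, with $\mu_0=\lambda$. A *random $n$-cube* is a random variable $x=(x_v)_{v\in Q_n}$ with law $\mu_n$. We write $x_S=(x_v)_{v\in S}$. The sequence $(\mu_n)$ is a **cubic coupling** [CS, Definition 3.1 and Remark 3.2] if the following axioms hold.

* **(C1)** If $x$ is a random $n$-cube and $\phi:Q_m\to Q_n$ is an injective morphism, then $x\circ\phi$ is a random $m$-cube.
* **(C2)** $\mu_1=\lambda\times\lambda$.
* **(C3)** If two facets $F,F'$ intersect, then $x_F$ and $x_{F'}$ are conditionally independent given $x_{F\cap F'}$.

A **compact nilspace** [ACS] is a compact metrizable space $X$ with closed sets of *cubes* $C^n(X)\subset X^{Q_n}$ satisfying three axioms.

* *Composition:* a cube composed with a morphism is a cube.
* *Ergodicity:* $C^1(X)=X^2$.
* *Completion:* every $n$-corner extends to a cube. An *$n$-corner* is a map $Q_n\setminus\{\mathbf 1\}\to X$ that restricts to a cube on each facet containing $\mathbf 0$.

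The nilspace is *$k$-step* if $(k+1)$-corners have unique completions.

Write $z\sim_k z'$ if there are two $(k+1)$-cubes that agree on $K_{k+1}$ and take the values $z,z'$ at $\mathbf 0$. The quotient $X/{\sim_k}$, with the images of the cubes, is a compact $k$-step nilspace, called the *$k$-step factor*. Haar measure is defined through the following standard fact; see [ACS], [C1, Theorem 3.2.19] and [C2, Proposition 2.1.9].

**Bundle structure.** *Let $X$ be a compact $k$-step nilspace, $k\ge1$, with $(k-1)$-step factor $p:X\to Y$. There is a compact metrizable abelian group $Z$ acting freely and continuously on $X$, whose orbits are the fibres of $p$. For $c\in C^n(X)$, the cubes above $p\circ c$ are exactly the maps $c+\zeta$, where $\zeta:Q_n\to Z$ has alternating sum zero on every $(k+1)$-dimensional face.*

The **Haar measure** on $C^n(X)$ is defined recursively. It is the unique probability measure that is invariant under all these $\zeta$ and projects to Haar measure on $C^n(Y)$ [C2, §2.2]. A $0$-step nilspace is a point. If $X$ is the inverse limit of its finite-step factors, as ours will be, its Haar measures are the inverse limits of theirs.

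For a map $\gamma$ on $\Omega$, write $\gamma(x)=(\gamma(x_v))_v$.

**Theorem** (Candela–Szegedy [CS, Theorems 1.1, 4.1 and 4.2]). *For every cubic coupling on a Borel probability space $(\Omega,\lambda)$ there are a compact nilspace $X$ and a measurable map $\gamma:\Omega\to X$ with the following properties, for every $n\ge 0$ and every random $n$-cube $x$.*

1. *The law of $\gamma(x)$ is the Haar measure on $C^n(X)$. In particular, $\gamma$ is measure-preserving.*
2. *The coupling $\mu_n$ is relatively independent over this factor: for all bounded measurable $f_v$,*
$$\mathbb E\prod_{v\in Q_n}f_v(x_v)=\mathbb E\prod_{v\in Q_n}\mathbb E(f_v\mid\gamma)(x_v).$$

*For $n=k+1$, statement 2 also holds with $\gamma$ replaced by its projection $\gamma_k$ to the $k$-step factor of $X$.*

### 1.2. Previous work and what is new

To my knowledge, the only previous proof in this generality is the original one, in Sections 2–4 and the appendix of [CS]. It builds on the ergodic structure theory of Host and Kra [HK] and on Szegedy's work on ultraproducts [S]. Gutman and Lian [GL] gave another route to nilspace models, for Host–Kra factors of actions of finitely generated abelian groups. Their argument uses the group action, which is not part of the data of a cubic coupling.

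The contribution of this paper is a simpler proof. It makes three changes.

1. **Conditional independence.** A product of facet projections shows in a few lines that a dual function at one vertex is a function of the other vertices (Lemma 4). Cauchy–Schwarz then gives an explicit formula for integrating out one vertex (Lemma 5). This replaces the theory of conditional independence in set lattices [CS, §§2.5, 3.1].
2. **Unique completion.** We prove a uniform approximation statement (Proposition 7), using the norms $\|\mathbb E(|G|\mid x_R)\|_\infty$. This replaces the topology and localization of couplings, the analysis of singular corner couplings, and the construction and uniqueness of a limiting coupling [CS, §§2.3, 2.4, 4.2, 4.3].
3. **Haar measure.** We identify the measures through an inequality $m\le m^2$ for mean squared Fourier coefficients. This replaces [CS, §3.8], which uses approximation by finite-rank nilspaces, local triviality of their bundles, continuous systems of Haar measures, and duality for cube groups.

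Several ideas are inherited. Dual functions and the σ-algebras $\mathcal F_k$ go back to [HK], the iterated Cauchy–Schwarz argument to [G], and the tricube to [ACS]. Defining the topology by dual functions, and using nonnegative dual functions to complete corners, are ideas from [S, CS]. Lemmas 2 and 3 have counterparts in [CS], and the vertex eliminations in Section 4 adapt the combinatorics of [CS, §§4.2–4.3]. Everything we need is proved below, apart from the background in §1.1 and textbook analysis.

**Conventions.** Functions are real, measurable and bounded unless stated otherwise. Relations between random variables hold almost surely. Products $\prod_{v\in S}f_v(x_v)$ span a dense subspace of the $L^1$ or $L^2$ functions of $x_S$. By (C1), we may permute and reflect coordinates, and every face carries a random cube. By (C1) and (C2), the variables at any two distinct vertices are independent.

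## 2. Faces and boxes

**Lemma 1.** *In a random $n$-cube, let $E_i$ be conditional expectation given the facet $\{v_i=0\}$. The product $\prod_{i\in I}E_i$, in any order, is conditional expectation given the face $\{v: v_i=0\text{ for all }i\in I\}$. Hence two faces containing $\mathbf 0$ are conditionally independent given their intersection.*

*Proof.* Let $j\ne i$. By (C3), on functions of the facet $\{v_i=0\}$ the operator $E_j$ is conditional expectation given $\{v_i=v_j=0\}$. So it acts as the corresponding operator of the random $(n-1)$-cube on that facet. The product formula follows by induction on $n$. It shows that conditioning on one face through $\mathbf 0$ and then on another is the same as conditioning on their intersection. ∎

Write a random $(n+1)$-cube as a pair $(y,y')$ of opposite facets. Define an operator $\Pi$ on $L^2(\mu_n)$ by
$$\Pi G(y)=\mathbb E(G(y')\mid y).$$

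**Lemma 2.** *(a) The operator $\Pi$ is an orthogonal projection, and $\Pi G(y)=\Pi G(y')$.*

*(b) The restrictions $y,y',y''$ of a random $(n+2)$-cube to $Q_n\times\{00\}$, $Q_n\times\{10\}$ and $Q_n\times\{01\}$ are exchangeable.*

*Proof.* By (C1), any two of $y,y',y''$, in either order, form a random $(n+1)$-cube. For $(y',y'')$ this uses the morphism $(v,s)\mapsto(v,1-s,s)$. By (C3), $y'$ and $y''$ are conditionally independent given $y$. Therefore
$$\langle G,\Pi H\rangle=\mathbb E\,G(y')H(y'')=\langle\Pi G,\Pi H\rangle .$$
Thus $\Pi=\Pi^*\Pi$, so $\Pi$ is an orthogonal projection. If $H=\Pi G$, then
$$\mathbb E(H(y)-H(y'))^2=2\|H\|_2^2-2\langle H,\Pi H\rangle=0.$$
This proves (a). Using (a), we obtain
$$\mathbb E\,F(y)G(y')H(y'')=\mathbb E\,F(y)\,\Pi G(y)\,\Pi H(y)=\mathbb E\,F(y)\,\Pi G(y')\,\Pi H(y')=\int\Pi F\,\Pi G\,\Pi H\,d\mu_n .$$
The last expression is symmetric in $F,G,H$, which proves (b). ∎

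The *tricube* is $T=\{0,1,2\}^n$. We regard it as a downset in $Q_{2n}$ by encoding the symbols $0,1,2$ as $00,10,01$. A random $2n$-cube then gives variables $(x_t)_{t\in T}$. A *box* is a product of $n$ two-element subsets of $\{0,1,2\}$. We mainly use the boxes
$$Q=\{0,1\}^n,\qquad B_v=\prod_{i=1}^n\{v_i,2\}\quad(v\in Q).$$
Note that $B_v\cap Q=\{v\}$.

**Lemma 3.** *(a) The law of $x_T$ is invariant under permuting the three symbols in any coordinate. In particular, every box carries a random $n$-cube.*

*(b) The variables $x_{B_v}$ and $x_Q$ are conditionally independent given $x_v$.*

*(c) If $B$ is a box and $t\in T\setminus B$, then $x_t$ and $x_B$ are independent.*

*Proof.* Part (a) follows from Lemma 2(b). For (b), part (a) lets us assume $v=\mathbf 0$. Then $Q$ and $B_{\mathbf 0}$ are faces of $Q_{2n}$, and Lemma 1 applies. For (c), we may assume $B=Q$. Choose $v$ with $t\in B_v$. By (b) and pairwise independence,
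$$\mathbb E(f(x_t)\mid x_Q)=\mathbb E(f(x_t)\mid x_v)=\int f\,d\lambda.\qquad∎$$

## 3. Dual functions

For a family $\mathbf f=(f_v)_{v\in K_n}$, the *dual function* $D_n\mathbf f\in L^\infty(\lambda)$ is defined by
$$D_n\mathbf f(x_{\mathbf 0})=\mathbb E\Big(\prod_{v\in K_n}f_v(x_v)\Bigm| x_{\mathbf 0}\Big).$$
It is multilinear in the $f_v$. By pairwise independence, for each $w\in K_n$,
$$\|D_n\mathbf f\|_\infty\le\|f_w\|_1\prod_{v\ne w}\|f_v\|_\infty. \tag{1}$$

Let $\mathcal F_k$ be the σ-algebra of measurable sets $U\subset\Omega$ such that, in a random $(k+1)$-cube, $1_U(x_{\mathbf 0})$ is almost surely a function of the other vertices. Put $P_k=\mathbb E(\cdot\mid\mathcal F_k)$. We have $\mathcal F_k\subset\mathcal F_{k+1}$, and $\mathcal F_0$ is trivial.

**Lemma 4.** *The functions $D_{k+1}\mathbf f$ are $\mathcal F_k$-measurable and span a dense subspace of $L^2(\mathcal F_k)$.*

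*Proof.* Put $n=k+1$. Let $V$ be the closed subspace of $L^2(\mu_n)$ consisting of the functions of $x_{K_n}$. We claim that each $E_i$ maps $V$ into itself.

Let $y,y'$ be the facets $v_i=0$ and $v_i=1$. The space $V$ is the closed span of the products $G(y)H(y')$ in which $G$ does not involve the vertex $\mathbf 0$. By Lemma 2(a),
$$E_i\big(G(y)H(y')\big)=G(y)\,\Pi H(y)=G(y)\,\Pi H(y')\in V.$$
This proves the claim. By Lemma 1,
$$D_n\mathbf f(x_{\mathbf 0})=E_1\cdots E_n\prod_{v\in K_n}f_v(x_v)\in V,$$
so $D_n\mathbf f$ is $\mathcal F_k$-measurable.

If $f\in L^2(\mathcal F_k)$ is orthogonal to every $D_n\mathbf f$, then $f(x_{\mathbf 0})$ is orthogonal to $V$ and belongs to $V$. Hence $f=0$. ∎

**Lemma 5 (integrating out one vertex).** *Let $u\in Q_N$ have height $k+1$, and suppose that $\{v:v<u\}\subset S\subset\{v:v\not\ge u\}$. Then, in a random $N$-cube,*
$$\mathbb E(f(x_u)\mid x_S)=P_kf(x_u).$$

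*Proof.* The variable $P_kf(x_u)$ is a function of the $x_v$ with $v<u$. So it suffices to show that, when $P_kf=0$ and $|f|\le 1$, the variable $f(x_u)$ is orthogonal to all functions of the $x_v$ with $v\not\ge u$.

Put $n=k+1$, and permute coordinates so that $u=(\mathbf 1,\mathbf 0)\in Q_n\times Q_{N-n}$. For $w\in Q_n$, let $\xi_w$ be the restriction of $x$ to $\{w\}\times Q_{N-n}$. We must show that
$$\Lambda_0=\mathbb E\prod_{w\in Q_n}G_w(\xi_w)$$
vanishes, where $G_{\mathbf 1}(\xi)=f(\xi(\mathbf 0))$ and the other $G_w$ are arbitrary functions bounded by $1$.

Define $\Lambda_i$ by replacing each $G_w$ with $G_{(1,\dots,1,w_{i+1},\dots,w_n)}$. Let $y,y'$ be the facets $w_i=0$ and $w_i=1$ of $x$. Then $\Lambda_{i-1}=\mathbb E\,G(y)H(y')$ and $\Lambda_i=\mathbb E\,H(y)H(y')$ for some $G,H$ bounded by $1$. By Lemma 2(a),
$$\Lambda_{i-1}^2=\langle G,\Pi H\rangle^2\le\|\Pi H\|_2^2=\Lambda_i .$$
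Finally, $\Lambda_n=\int f\cdot D_n(f,\dots,f)\,d\lambda=0$ by Lemma 4. Hence $\Lambda_0=0$. ∎

Taking $N=k+1$ and using symmetry, we may replace any one factor by its projection. Thus
$$\mathbb E\prod_{v\in Q_{k+1}}f_v(x_v)=\mathbb E\prod_{v\in Q_{k+1}}P_kf_v(x_v),\qquad D_{k+1}\big((f_v)_v\big)=D_{k+1}\big((P_kf_v)_v\big). \tag{2}$$

### The spaces $X_k$

Let $A_k$ be the closed unital subalgebra of $L^\infty(\lambda)$ generated by the functions $D_{k+1}\mathbf f$. Then $A_0=\mathbb R$. Also $A_k\subset A_{k+1}$, as one sees by taking $f_v=1$ outside a facet through $\mathbf 0$. By Lemma 4, $A_k$ is an $L^1$-dense subalgebra of $L^\infty(\mathcal F_k)$. By (1) and the separability of $L^1(\lambda)$, it is separable in the uniform norm.

For each $j\ge1$ choose a sequence $(a_{j,i})_{i\ge1}$ dense in the unit ball of $A_j$. For $0\le k\le\infty$ put
$$\gamma_k=(a_{j,i})_{j\le k,\ i\ge1}.$$
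This maps $\Omega$ into a countable product of copies of $[-1,1]$. Define

* $X_k$ to be the support of the law of $\gamma_k$;
* $C^n(X_k)$ to be the support of the law of $\gamma_k(x)$, for a random $n$-cube $x$.

Set $X=X_\infty$ and $\gamma=\gamma_\infty$. After a change on a null set, $\gamma$ takes values in $X$. The space $X_0$ is a point.

We use two elementary facts about supports on compact metric spaces. A continuous map sends the support of a measure onto the support of the image measure. A non-strict inequality between continuous functions that holds almost everywhere holds on the whole support.

In particular, the coordinate projections $C^n(X_l)\to C^n(X_k)$ are onto for $k\le l\le\infty$. By the definition of the product topology, $C^n(X)=\varprojlim C^n(X_k)$.

From now on $k$ is finite. We identify a function on $X_k$ with its composition with $\gamma_k$. By Stone–Weierstrass, $A_k$ is then the algebra of all continuous functions on $X_k$. The map $\gamma_k$ generates $\mathcal F_k$ up to null sets.

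For a set $S$ of vertices, let $A_k[S]$ be the algebra of finite sums of products $\prod_{v\in S}a_v(x_v)$ with $a_v\in A_k$.

**Lemma 6.** *(a) In a random $(k+1)$-cube, for every vertex $u$ and every $f\in L^\infty(\mathcal F_k)$, the variable $f(x_u)$ lies in the $L^1$-closure of $A_k[Q_{k+1}\setminus\{u\}]$.*

*(b) In a random cube of any dimension,*
$$\mathbb E\Big(\prod_{|v|\le k+1}f_v(x_v)\Bigm|\gamma_k(x)\Big)=\prod_{|v|\le k+1}P_kf_v(x_v).$$

*Proof.* (a) Take $u=\mathbf 0$ and put $K=K_{k+1}$. Testing against $A_k[Q_{k+1}]$ and using (2) gives
$$\mathbb E\Big(\prod_{v\in K}f_v(x_v)\Bigm|\gamma_k(x)\Big)=\prod_{v\in K}P_kf_v(x_v).$$
So conditioning on $\gamma_k(x)$ sends every function of $x_K$ into the $L^1$-closure of $A_k[K]$. The variable $f(x_{\mathbf 0})$ is a function of $x_K$, and this conditioning fixes it.

(b) We show that for every downset $S$,
$$\mathbb E\prod_{v\in S}f_v(x_v)=\mathbb E\prod_{v\in S}P_kf_v(x_v)\quad\text{if }f_v=P_kf_v\text{ whenever }|v|>k+1. \tag{3}$$
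Part (b) follows by taking $S$ to be the whole cube and testing against $A_k[S]$.

We use induction on $|S|$; the case $|S|\le1$ is clear. Let $u\neq\mathbf 0$ be maximal in $S$, and put $j=\min(k,|u|-1)$. By Lemma 5, we may replace the factor at $u$ on each side of (3) by $P_jf_u(x_u)$. Apply (a) on a $(j+1)$-dimensional face with top vertex $u$. It approximates this factor in $L^1$ by sums of products $\prod_{v<u}a_v(x_v)$ with $a_v\in A_k$. Since $P_k(a_vf_v)=a_vP_kf_v$, the induction hypothesis for $S\setminus\{u\}$ applies to each term. ∎

## 4. From $L^1$ approximation to uniform approximation

**Proposition 7.** *The following holds for every $k\ge0$.*

> $(U_k)$ *In a random $(k+1)$-cube, for every vertex $u$ and every $a\in A_k$, the variable $a(x_u)$ lies in the $L^\infty$-closure of $A_k[Q_{k+1}\setminus\{u\}]$.*

We pass from Lemma 6(a) to $(U_k)$ through intermediate norms. For a set $R$ of vertices of a random cube, put
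$$\|G\|_R=\big\|\,\mathbb E(|G|\mid x_R)\,\big\|_\infty .$$
This norm lies between the $L^1$ and $L^\infty$ norms. It equals $\|G\|_1$ if $G$ is independent of $x_R$. It equals $\|G\|_\infty$ if $G$ is a function of $x_R$.

Let $M_k^R(S)$ be the closure of $A_k[S]$, in this norm, within the bounded random variables. It is an algebra. Indeed,
$$\|GH-G'H'\|_R\le\|H\|_\infty\|G-G'\|_R+\|G'\|_\infty\|H-H'\|_R ,$$
and we may choose the approximant $G'$ first and $H'$ afterwards. The density of $A_k$ and Jensen's inequality give two further properties.

* **(M1)** If $x_t$ is independent of $x_R$, then $f(x_t)\in M_k^R(\{t\})$ for every $f\in L^\infty(\mathcal F_k)$.
* **(M2)** If $R\subset S$, then $\mathbb E(\cdot\mid x_S)$ is a contraction for $\|\cdot\|_R$.

**Lemma 8.** *Let $L$ and $S$ be downsets, and let $\mathbf 0\in R\subset S$. Suppose that for each $t\in L\setminus S$ the variable $x_t$ is independent of $x_R$, and $(U_j)$ holds for $j=\min(k,|t|-1)$. Then $\mathbb E(\cdot\mid x_S)$ maps $M_k^R(L)$ into $M_k^R(L\cap S)$.*

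*Proof.* We use induction on $|L\setminus S|$; the case $L\subset S$ is clear. Let $t$ be maximal in $L\setminus S$. It is then maximal in $L\cup S$. Put $S'=(L\cup S)\setminus\{t\}$ and $j=\min(k,|t|-1)$. For $G\in A_k[L\setminus\{t\}]$ and $a\in A_k$, Lemma 5 gives
$$\mathbb E\big(G\,a(x_t)\mid x_{S'}\big)=G\cdot P_ja(x_t).$$
By (M1), $P_ja(x_t)\in M_j^R(\{t\})$. By $(U_j)$, applied on a $(j+1)$-dimensional face with top vertex $t$, we have $M_j^R(\{t\})\subset M_k^R(L\setminus\{t\})$. It follows from (M2) that $\mathbb E(\cdot\mid x_{S'})$ maps $M_k^R(L)$ into $M_k^R(L\setminus\{t\})$. Now apply the induction hypothesis to $L\setminus\{t\}$. ∎

*Proof of Proposition 7.* The statement $(U_0)$ is trivial. Let $k\ge1$, assume $(U_j)$ for all $j<k$, and put $n=k+1$.

Say that $S$ *determines $t$ relative to $R$* if $a(x_t)\in M_k^R(S)$ for all $a\in A_k$. Since $M_k^R(S)$ is a closed algebra, adjoining such a vertex $t$ to $S$ does not change $M_k^R(S)$.

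We work in the tricube $T=\{0,1,2\}^n$. Let
$$L=\{t\in T: t_i=0\text{ for some }i\}.$$
This is a downset whose vertices have height at most $k$. So Lemma 8, applied to downsets within $L$, requires $(U_j)$ only for $j<k$.

For $v\in Q$, let $v^*$ be obtained from $v$ by replacing each $0$ by $2$. The points $v^*$ are exactly the points of $T\setminus L$. For example, when $n=2$ we have $00^*=22$, $10^*=12$, $01^*=21$ and $11^*=11$. Directly from the definitions,
$$v^*\in B_v,\qquad B_v\setminus\{v^*\}\subset L\cup\{w^*:w<v\}. \tag{4}$$

**Step 1. For distinct vertices $r,u$ of a random $n$-cube, the vertices other than $u$ determine $u$ relative to $\{r\}$.**

By symmetry we may take the cube to be $x_Q$, with $r=\mathbf 0$ and $u_n=1$. Throughout this step $R=\{\mathbf 0\}$.

A box not containing $\mathbf 0$ is independent of $x_{\mathbf 0}$, by Lemma 3(c). On functions of such a box, $\|\cdot\|_R$ is the $L^1$ norm. So, by Lemma 6(a), each vertex of such a box is determined by its other vertices.

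Let $L'$ be the downset $\{t\in L:t_n\ne1\}$. We claim that $L'\cup B_{\mathbf 0}$ determines $v^*$ whenever $v_n=0$. This is clear for $v=\mathbf 0$. For $v\neq\mathbf 0$ it follows from (4) by induction on $|v|$, because $\mathbf 0\notin B_v$ and $B_v\cap L\subset L'$. Hence $L'\cup B_{\mathbf 0}$ determines every $t$ with $t_n=2$.

The box $\{0,1\}^{n-1}\times\{1,2\}$ contains $u$ and avoids $\mathbf 0$. Its other vertices lie in $Q\setminus\{u\}$ or have last coordinate $2$. Therefore, for every $a\in A_k$,
$$a(x_u)\in M_k^R\big((Q\setminus\{u\})\cup B_{\mathbf 0}\cup L'\big).$$

We now condition twice. Both operations fix $a(x_u)$, and both are contractions by (M2).

First condition on $x_S$, where $S=Q\cup B_{\mathbf 0}$. Factors indexed by $(Q\setminus\{u\})\cup B_{\mathbf 0}$ come out of the conditional expectation. By Lemma 8, $A_k[L']$ is sent into $M_k^R(L'\cap S)$. Since $u\notin L'$, we obtain
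$$a(x_u)\in M_k^R\big((Q\setminus\{u\})\cup B_{\mathbf 0}\big).$$

Next condition on $x_Q$. By Lemma 3(b), a product indexed by $B_{\mathbf 0}\setminus\{\mathbf 0\}$ becomes $D_n\mathbf f(x_{\mathbf 0})$ for some $\mathbf f$, and $D_n\mathbf f\in A_k$. Hence $a(x_u)\in M_k^R(Q\setminus\{u\})$, as required.

**Step 2. Proof of $(U_k)$.**

Now take $R=Q$. By Lemma 3(b), the norms $\|\cdot\|_Q$ and $\|\cdot\|_{\{v\}}$ agree on functions of $x_{B_v}$. If $v\ne\mathbf 1$, then $v^*\ne v$. So Step 1, applied on $B_v$, shows that $B_v\setminus\{v^*\}$ determines $v^*$ relative to $Q$. By (4) and induction on $|v|$, the set $L$ determines every $v^*$ with $v\ne\mathbf 1$. These points form the set $B_{\mathbf 1}\setminus\{\mathbf 1\}$.

Consider a dual function $D_n\mathbf f$. By (2), we may assume that each $f_w$ is $\mathcal F_k$-measurable. Lemma 3(c) and (M1) give
$$G:=\prod_{w\in K_n}f_w(x_{\mathbf 1+w})\in M_k^Q(B_{\mathbf 1}\setminus\{\mathbf 1\})\subset M_k^Q(L),$$
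where $\mathbf 1+w\in\{1,2\}^n$. By Lemma 3(b), $\mathbb E(G\mid x_Q)=D_n\mathbf f(x_{\mathbf 1})$. By Lemma 3(c), we may apply Lemma 8 with $R=S=Q$. It gives
$$D_n\mathbf f(x_{\mathbf 1})\in M_k^Q(L\cap Q)=M_k^Q(Q\setminus\{\mathbf 1\}).$$
On functions of $x_Q$, the norm $\|\cdot\|_Q$ is the $L^\infty$ norm. The functions $D_n\mathbf f$ generate $A_k$, so $(U_k)$ holds for $u=\mathbf 1$. By symmetry it holds for every $u$. ∎

## 5. The nilspace axioms

**Lemma 9.** *The cubes of $X_k$ satisfy composition and ergodicity. Two elements of $C^{k+1}(X_k)$ that agree at all vertices but one are equal.*

*Proof.* Ergodicity follows from (C2), and composition with injective morphisms follows from (C1). Every morphism is a coordinate projection followed by an injective morphism. So it remains to check that $(c,c)\in C^{n+1}(X_k)$ whenever $c\in C^n(X_k)$. Let $U$ be an open neighbourhood of $c$, and put $G(y)=1_U(\gamma_k(y))$. In a random $(n+1)$-cube $(y,y')$,
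$$\mathbb E\,G(y)G(y')=\|\Pi G\|_2^2\ge(\mathbb E\,G(y))^2>0.$$
Thus $(c,c)$ lies in the support.

By $(U_k)$, for each continuous function $a$ on $X_k$, the function $c\mapsto a(c_u)$ on $C^{k+1}(X_k)$ is a uniform limit of continuous functions of the other vertices. Continuous functions separate points, so the last assertion follows. ∎

Apply the last assertion on $(k+1)$-dimensional faces, in increasing order of the height of their top vertex. This gives
$$\text{a cube or a corner in }X_k\text{ is determined by its values at heights at most }k. \tag{5}$$

In the next two lemmas $k\ge1$, and $p:X_k\to X_{k-1}$ is the projection.

**Lemma 10.** *Let $U\subset X_k$ be open and let $z\in U$. There is a continuous function $h$ on $X_{k-1}$ with $h(p(z))>0$ and $0\le h\le P_{k-1}1_U$ almost everywhere.*

*Proof.* Put $n=k+1$. Fix a metric on $X_k$, and choose $\varepsilon>0$ such that $U$ contains the closed $\varepsilon$-ball about $z$. By Lemma 9 and compactness, there is $\delta>0$ such that two $n$-cubes that are $\delta$-close on $K_n$ are $\varepsilon$-close at $\mathbf 0$.

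Take a finite continuous partition of unity on $X_k$ whose supports have diameter less than $\delta$. As $(\psi_v)_{v\in K_n}$ ranges over all families of its members, the continuous functions $D_n((\psi_v)_v)$ sum to $1$. Choose one of them, $g=D_n((\psi_v)_v)$, with $g(z)>0$. The set
$$W=\{c_{\mathbf 0}:c\in C^n(X_k),\ c_v\in\operatorname{supp}\psi_v\text{ for all }v\in K_n\}$$
is compact and has diameter at most $\varepsilon$. Outside $W$ the function $g$ vanishes almost everywhere, and hence everywhere. So $z\in W\subset U$, and $0\le g\le1_U$.

Put $h=D_n((P_{k-1}\psi_v)_v)\ge 0$. Apply (M1) and Lemma 8 at level $k-1$, with $R=S=\{\mathbf 0\}$ and $L=Q_n$. They give $h\in A_{k-1}$, so $h$ is continuous on $X_{k-1}$. Lemma 6(b) at level $k-1$, after the reflection $v\mapsto\mathbf 1-v$, gives
$$\mathbb E\Big(\prod_{v\in K_n}\psi_v(x_v)\Bigm|\gamma_{k-1}(x)\Big)=\prod_{v\in K_n}P_{k-1}\psi_v(x_v).$$
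Conditioning both sides on $\gamma_{k-1}(x_{\mathbf 0})$ yields $P_{k-1}g=P_{k-1}h=h$. Hence $h\le P_{k-1}1_U$.

It remains to show that $h(p(z))>0$. Each $\psi_v$ vanishes almost everywhere on $\{P_{k-1}\psi_v=0\}$. So $\min(\psi_v,mP_{k-1}\psi_v)\to\psi_v$ in $L^1$ as $m\to\infty$. By (1), the dual functions $g_m\in A_k$ of these truncations converge uniformly to $g$. Also $g_m\le m^{|K_n|}\,h\circ p$ almost everywhere, and hence everywhere on $X_k$. For large $m$ we have $g_m(z)>0$, and so $h(p(z))>0$. ∎

**Lemma 11 (lifting).** *Let $b\in C^N(X_{k-1})$. For each $v$ with $|v|\le k$, choose $z_v\in p^{-1}(b_v)$. Then some $c\in C^N(X_k)$ satisfies $c_v=z_v$ for all these $v$.*

*Proof.* Let $U_v$ be an open neighbourhood of $z_v$, and take $h_v$ from Lemma 10. By Lemma 6(b),
$$\mathbb P\big(\gamma_k(x_v)\in U_v\text{ for all }|v|\le k\big)=\mathbb E\prod_{|v|\le k}P_{k-1}1_{U_v}(x_v)\ge\mathbb E\prod_{|v|\le k}h_v(\gamma_{k-1}(x_v)).$$
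The last integrand is a nonnegative continuous function of $\gamma_{k-1}(x)$, and it is positive at the point $b$ of the support. So the probability is positive. Thus $(z_v)$ lies in the support of the law of $(\gamma_k(x_v))_{|v|\le k}$, which is the projection of $C^N(X_k)$. ∎

**Proposition 12.** *Each $X_k$ is a compact $k$-step nilspace, and $X$ is a compact nilspace. For $k<l\le\infty$, the $k$-step factor of $X_l$ is $X_k$.*

*Proof.* For $X_k$, only the existence of completions remains to be shown. We use induction on $k$; the case $k=0$ is trivial. Let $c$ be an $N$-corner in $X_k$, and complete $p\circ c$ to a cube $b$ of $X_{k-1}$. If $N\le k$, then any point of $p^{-1}(b_{\mathbf 1})$ completes $c$, by Lemma 11. If $N>k$, then Lemma 11 gives a cube that agrees with $c$ at heights at most $k$. By (5), this cube extends $c$.

Composition and ergodicity pass to the inverse limit $X$. Given a corner in $X$, consider for each $k$ the set of points of $X$ whose image in $X_k$ completes the projected corner. These sets are nonempty, compact and decreasing. Any point of their intersection completes the corner.

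Finally, let $z,z'\in X_l$. If $z\sim_kz'$, then their images in $X_k$ agree by Lemma 9. Conversely, suppose that their images agree. Let $c:Q_{k+1}\to X_l$ equal $z'$ at $\mathbf 0$ and $z$ elsewhere. Its projection to $X_k$ is a constant cube. Lemma 11 shows successively that its projections to $X_{k+1},X_{k+2},\dots$ are cubes. Thus $c$ is a cube, and $z\sim_kz'$. The projection $X_l\to X_k$ is a topological quotient map and maps cubes onto cubes, so it is the $k$-step factor. ∎

## 6. Proof of the theorem

**Relative independence.** The case $n=0$ is trivial, so let $n=k+1$. Equation (2) is statement 2 for $\gamma_k$. The functions $f_v$ and $\mathbb E(f_v\mid\gamma)$ have the same image under $P_k$. Applying (2) to both families gives statement 2 for $\gamma$.

**Haar measure.** By Proposition 12, it suffices to show that $c=\gamma_k(x)$ is Haar distributed for each finite $k$. We use induction on $k$; the case $k=0$ is trivial.

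Let $k\ge1$, and let $Z$ be the group of the bundle $p:X_k\to X_{k-1}$. Put $b=p\circ c$. For $y\in X_{k-1}$, let $\lambda_y$ be the conditional law of $\gamma_k$ given $\gamma_{k-1}=y$. Lemma 6(b) says that
$$\text{given }b,\text{ the variables }c_v\text{ with }|v|\le k\text{ are independent, with laws }\lambda_{b_v}. \tag{6}$$

*Almost every $\lambda_y$ has full support in its fibre.* Let $U\subset X_k$ be open. By Lemma 10, every point of $p(U)$ has a neighbourhood on which $\lambda_y(U)>0$ almost everywhere. Countably many of these neighbourhoods cover $p(U)$. Letting $U$ range over a countable base proves the claim.

*Almost every $\lambda_y$ is $Z$-invariant.* Fix a nontrivial character $\chi:Z\to\mathbb C$. For $z,z'$ in the same fibre, write $z-z'\in Z$ for their difference. Put
$$\alpha(y)=\iint\chi(z-z')\,d\lambda_y(z)\,d\lambda_y(z').$$
After identifying the fibre with $Z$, this is the squared modulus of the Fourier coefficient of $\lambda_y$ at $\chi$. Full support gives $0\le\alpha<1$ almost everywhere.

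Take $x$ of dimension $k+1$, and let $c'$ be a conditionally independent copy of $c$ given $b$. Both are cubes above $b$, so $\sum_v(-1)^{|v|}(c_v-c_v')=0$. Hence
$$\chi(c_{\mathbf 0}-c'_{\mathbf 0})=\prod_{v\in K_{k+1}}\chi(c_v-c'_v)^{\pm1}.$$
By (6) and symmetry, the variables $c_v$ at all vertices but any one are independent given $b$, with laws $\lambda_{b_v}$. Taking conditional expectations given $b$ therefore yields
$$\alpha(b_{\mathbf 0})=\prod_{v\in K_{k+1}}\alpha(b_v)\le\alpha(b_u)\,\alpha(b_w),$$
where $u,w$ are any two distinct vertices of $K_{k+1}$. By pairwise independence, $m=\mathbb E\,\alpha(b_{\mathbf 0})$ satisfies $m\le m^2$. Since $0\le m<1$, we get $m=0$.

The group $Z$ has countably many characters. So for almost every $y$, all nontrivial Fourier coefficients of $\lambda_y$ vanish. This proves the invariance.

*Conclusion.* Let $x$ have any dimension $n$, and let $\zeta:Q_n\to Z$ have alternating sum zero on every $(k+1)$-dimensional face. Then $c+\zeta$ is a cube. By (6) and the invariance of the $\lambda_y$, the restrictions of $c$ and $c+\zeta$ to heights at most $k$ have the same law. By (5) and compactness, this restriction map is a homeomorphism of $C^n(X_k)$ onto its image. Hence $c$ and $c+\zeta$ have the same law.

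By the induction hypothesis, $b=p\circ c$ is Haar distributed. These two properties define Haar measure on $C^n(X_k)$. This proves statement 1 and completes the proof of the theorem. ∎
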